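# Bidder Selection Problem in Position Auctions: The Optimal Error up to Logarithmic Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Bidder Selection Problem (BSP), a platform knows the value distributions of $n$ independent bidders and invites $k$ of them to a position auction so as to maximize expected welfare. Gravin, Xu and Zhou (WWW 2024) gave a polynomial-time algorithm with relative error $O(k^{-1/4})$. We determine the best possible error up to logarithmic factors. We give a deterministic polynomial-time algorithm with error $O(k^{-1/2}\log^{-1/7}k)$. Error $k^{-1/2-\eta}$ is NP-hard to achieve for every $\eta>0$, and error $k^{-1/2}\log^{-72}k$ is impossible under the Exponential Time Hypothesis (ETH). More generally, under ETH the best error for auctions with at most $m\le k$ positions is $\sqrt m/k$ up to logarithmic factors. For a single item, this improves the known error $O(\sqrt{\log k/k})$ to $O(\log^3k/k)$ and rules out an FPTAS.

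## 1 Introduction

An advertising platform often has more candidate advertisers than it can score accurately in the time available for one auction. It therefore shortlists $k$ of its $n$ candidates from rough estimates and runs the auction among those alone. When the estimates are independent value distributions, finding the shortlist with the largest expected welfare is the *Bidder Selection Problem* (BSP). We study it for position auctions, where the $j$-th highest bidder receives a slot with click-through rate $w_j$. With one slot, the task is to choose $k$ random variables with the largest expected maximum.

We say that a $(1-\varepsilon)$-approximation algorithm has *error* $\varepsilon$. The error achievable for BSP in polynomial time tends to zero as $k$ grows. This paper determines how fast.

**Prior Results for the BSP.** The single-item problem is NP-hard [8, 15]. It has a PTAS [6] and an efficient PTAS, or EPTAS [15, 16], which Segev and Singla [16] extend to $\ell$-unit auctions. These schemes take time at least exponential in $1/\varepsilon$.

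The closest work is that of Gravin, Xu and Zhou [10]. Using a concave Poisson relaxation, they obtain error $O(k^{-1/4})$ for position auctions and $O(\sqrt{\log k/k})$ for a single item. They deduce a PTAS for position auctions, which is an EPTAS when $k\ge\log n$. More recently, Y. Liu [14] gave a PTAS for $\ell$-unit auctions under fixed-dimensional packing constraints. Under a cardinality constraint, the large-$\ell$ scheme of that paper has error $O(\ell^{-1/2})$ in polynomial time.

**Auction Formats.** We consider the welfare of the VCG mechanism. As noted in [10], the revenue of Myerson's auction reduces to this objective through ironed virtual values, so our algorithms apply to it too.

### 1.1 Our Results

1. BSP for any position auction has a deterministic polynomial-time algorithm with error $O(k^{-1/2}\log^{-1/7}k)$ (Theorem 4.5).
2. With at most $m\le k$ positions, a simpler algorithm has error $O(\sqrt m\log^3(2k/m)/k)$ (Theorem 4.4).
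3. These bounds are nearly optimal for every $m$. Error $\sqrt m/k^{1+\eta}$ is NP-hard to achieve, and error $\sqrt m/(k\log^{72}k)$ is impossible in polynomial time under ETH (Theorem 5.1).

| Auction | Error in [10] | Our error | Impossible under ETH |
|---|---|---|---|
| Any position auction | $O(k^{-1/4})$ | $O(k^{-1/2}\log^{-1/7}k)$ | $k^{-1/2}\log^{-72}k$ |
| At most $m$ positions | $O(k^{-1/4})$ | $O(\sqrt m\log^3(2k/m)/k)$ | $\sqrt m/(k\log^{72}k)$ |
| Single item | $O(\sqrt{\log k/k})$ | $O(\log^3k/k)$ | $1/(k\log^{72}k)$ |

**Theoretical Implications.** Under ETH, the best polynomial-time error for position auctions is thus $k^{-1/2}(\log k)^{-\Theta(1)}$. We also settle which approximation schemes exist.

**Corollary 1.1.** *Unless P = NP, BSP has no FPTAS, even for a single item.*

*Proof.* An FPTAS run with $\varepsilon=k^{-2}$ contradicts Theorem 5.1(a) for $m=1$. ∎

**Corollary 1.2.** *For every $k$, BSP for position auctions has an EPTAS whose running time is $2^{O(\varepsilon^{-8})}$ plus a polynomial in the input size.*

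This removes the assumption $k\ge\log n$ of [10]. The proof is a routine discretization, given in Appendix B.4.

**Comparison with Previous Theoretical Results.** We keep three ingredients of [10]: the integral over thresholds, the Poisson relaxation, and the exact treatment of a set of fixed bidders. That paper fixes a small set without reference to the optimum and pays for every bidder in it. Our fixed set may be large, but it lies inside a slightly enlarged optimal solution. We find it in a list of $O(k^5)$ candidates.

**Relevance in Practice.** Our algorithms solve many concave programs, whereas the algorithm of [10] solves one. We have not implemented them and make no claim about their practical speed.

### 1.2 Other Related Work

Bei et al. [4] study bidder selection for revenue under several auction formats. Barman et al. [2, 3] combine the convex order between Bernoulli and Poisson variables with pipage rounding [1, 5] for concave coverage problems. Separating large random variables from small ones is central to [13, 16], and [16] also guesses linear statistics of the optimum and rounds within types. Daskalakis and Papadimitriou [7] cover sums of indicators by matching moments. Pipage rounding with a pessimistic estimator is due to Harvey and Olver [11].

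Our single-item reduction follows that of Mehta et al. [15] in using one support point per edge and a rare, large balancing value. Theirs uses exponentially large values, while ours gives an inverse-polynomial gap. Y. Liu [14] uses rare large values to exclude an FPTAS under two knapsack constraints, where the deterministic problem is already hard.

## 2 Preliminaries

Bidders $i\in[n]$ have independent values $v_i\ge0$. Their distributions have finite supports and are listed explicitly with rational entries.

**Auction Environments.** A position auction has weights $w_1\ge w_2\ge\dots\ge0$. It has *at most $m$ positions* if $w_j=0$ for $j>m$. Only $k$ bidders are invited, so we set $w_j=0$ for $j>k$ and assume $m\le k\le n$.

**Bidder Selection.** The welfare of a set $S$ is $\mathrm{SW}(S)=\mathbf E\sum_j w_jv_{(j)}$, where $v_{(j)}$ is the $j$-th largest value in $S$. Let $S^*$ be a set of size $k$ with the largest welfare, and let $\mathrm{OPT}=\mathrm{SW}(S^*)$. Except in the hardness proofs, we scale so that $w_1=1$ and $\max_i\mathbf Ev_i=1$. Then $\mathrm{OPT}\ge1$.

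The function $\mathrm{SW}$ is monotone and submodular. We identify sets with their indicator vectors and write $\mathrm{SW}(x)$ for the multilinear extension to $x\in[0,1]^n$. We use three standard tools.

*Pipage rounding* [1, 5]. The multilinear extension of a monotone submodular function is nondecreasing, and it is convex along each direction $\mathbf e_i-\mathbf e_{i'}$. So we can shift mass between two fractional coordinates until one becomes integral, without lowering the value. Repeating this, and rounding up the last fractional coordinate, gives a set $S$ with $|S|=\lceil|x|_1\rceil$ and $\mathrm{SW}(S)\ge\mathrm{SW}(x)$. In particular, the fractional BSP of [10] also has optimum $\mathrm{OPT}$.

*Trimming.* Suppose $|S|>k$. By submodularity, deleting the bidder with the least marginal contribution keeps a $1-1/|S|$ fraction of the welfare. Repeating this gives $k$ bidders with welfare at least $\frac k{|S|}\mathrm{SW}(S)$.

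*Normal approximation.* Let $X_i$ be independent centered variables with total variance $\sigma^2>0$. Goldstein [9] proves that the Wasserstein distance between $\sum_iX_i/\sigma$ and a standard normal $\xi$ is at most $\sigma^{-3}\sum_i\mathbf E|X_i|^3$. Hence, if $Z$ is a sum of independent Bernoulli variables with mean $\lambda$ and variance $V$, and $\phi$ is $L$-Lipschitz, then
$$\bigl|\mathbf E\phi(Z)-\mathbf E\phi(\lambda+\sqrt V\xi)\bigr|\le L.\tag{1}$$

Each concave program below has an explicit rational polytope as its domain. We solve it in polynomial time to additive accuracy $1/k\le\mathrm{OPT}/k$.

## 3 Mathematical Formulation

**Bernoulli Representation.** Let $f(j)=w_1+\dots+w_j$, interpolated linearly between integers, and let $g(j)=f(j+1)-f(j)$. Then $f$ is concave, $g$ is nonincreasing with values in $[0,1]$, and $g(j)=0$ for $j\ge m$. For a threshold $\tau\ge0$, put
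$$q_i(\tau)=\Pr[v_i>\tau],\qquad\lambda_x(\tau)=\sum_ix_iq_i(\tau),\qquad V_x(\tau)=\sum_ix_iq_i(\tau)(1-q_i(\tau)).$$
Let $Z_x(\tau)$ be a sum of independent Bernoulli variables with means $x_iq_i(\tau)$. For a set $S$, it counts the bidders in $S$ with value above $\tau$, and it has mean $\lambda_S(\tau)$ and variance $V_S(\tau)$. Define
$$\mathrm{SW}^\theta(x)=\int_\theta^\infty\mathbf Ef(Z_x(\tau))\,d\tau .$$
As in [10], $\mathrm{SW}=\mathrm{SW}^0$. Each $\mathrm{SW}^\theta$ is the multilinear extension of a monotone submodular function. Its integrand is a step function, so it can be evaluated exactly in polynomial time.

**Definition 3.1 (Partial Poisson Objective).** For a *fixed set* $B\subseteq[n]$ and a vector $x$ equal to $1$ on $B$, let
$$P_B^\theta(x)=\int_\theta^\infty\mathbf Ef\bigl(Z_B(\tau)+Y(\tau)\bigr)\,d\tau,\qquad Y(\tau)\sim\mathrm{Pois}\Bigl(\sum_{i\notin B}x_iq_i(\tau)\Bigr),$$
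where $Y(\tau)$ is independent of $Z_B(\tau)$.

**Claim 3.2.** *The function $P_B^\theta$ is concave, and $P_B^\theta(x)\le\mathrm{SW}^\theta(x)$. If $B\subseteq B'\subseteq S$, then $P_B^\theta(S)\le P_{B'}^\theta(S)$.*

*Proof.* The second derivative of $\mathbf Ef(Z_B+Y)$ in the rate of $Y$ is $\mathbf E[g(Z_B+Y+1)-g(Z_B+Y)]\le0$. This gives concavity. For an integer $j\ge0$ and $q\in[0,1]$, Jensen's inequality gives
$$\mathbf Ef(j+\mathrm{Pois}(q))\le f(j+q)=\mathbf Ef(j+\mathrm{Ber}(q)).$$
Both inequalities in the claim follow by replacing Poisson summands with Bernoulli ones, one at a time. ∎

### 3.1 Overview of Our Approach

The objective $P_B^\theta$ is accurate if $B$ contains the selected bidders whose probabilities $q_i(\tau)$ are large. Our approach has three steps.

1. *A convex curve separates large from small.* Let $\alpha(\tau)$ be the gain from one more bidder above $\tau$. It is nondecreasing, so $A(t)=\int_0^t\alpha$ is convex. A bidder with marginal value at most $M$ has $q_i(t)\le M/A(t)$. Convex curves can be enumerated up to constant factors in polynomial time.
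2. *A large error reveals a useful bidder.* If the Poisson error of a set is large, then some bidder outside it has a large marginal value. Adding about $\sqrt m$ such bidders to $S^*$ makes the error small. Trimming them costs a fraction of about $\sqrt m/k$.
3. *Variance governs the remaining error.* An error of order $k^{-1/2}$ arises only at thresholds that a constant fraction of the $k$ bidders exceed. There we guess the variance of the count and use a normal approximation.

The variance also explains the hardness. Its contribution to the welfare is a convex function of the selection and has relative size $k^{-1/2}$. Maximizing it encodes Clique.

## 4 Our Algorithm

We first bound the Poisson error in terms of the marginal gain $\alpha$. The proof is in Appendix A.

**Lemma 4.1 (Poisson Error).** *Let $Z$ be a sum of independent Bernoulli variables, each with mean at most $\delta\in(0,1]$. Let $\lambda=\mathbf EZ$ and $Y\sim\mathrm{Pois}(\lambda)$, and let $W$ be a nonnegative integer variable independent of $Z$ and $Y$. Put $\alpha=\mathbf Eg(W+Y)$ and $h=\mathbf Ef(W+Y)$. For all $p\ge2$ and $\Lambda\ge\max\{1,\min(\lambda,m)\}$,*
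$$\mathbf Ef(W+Z)-h\le\delta\cdot\min\bigl\{h,\ C_0\,p\,\Lambda^{1/2-1/p}\alpha^{1-1/p}h^{1/p}\bigr\},$$
*where $C_0\ge1$ is an absolute constant.*

### 4.1 Fixing a Bidder Set

A *curve* is a convex function $N:[0,\infty)\to[0,\infty)$ with $N(0)=0$ and all slopes in $[1,k]$. It is *valid for $S$* if $q_i(t)N(t)\le1$ for all $i\notin S$ and $t\ge0$. Bidder $i$ is *$N$-heavy* if
$$q_i(t)>\max\{4/N(t),\,1/k\}\quad\text{for some }t>0.$$

**Claim 4.2 (Candidate Sets).** *We can compute in polynomial time a family $\mathcal B$ of $O(k^5)$ sets with the following property. For every set $S$ and every curve $N$ valid for $S$, some $B\in\mathcal B$ satisfies $B\subseteq S$ and contains all $N$-heavy bidders.*

*Proof.* Let $J=\lceil\log_2k\rceil$. Enumerate the integer sequences $0\le a_0\le\dots\le a_J\le J$, and put $\ell_j=2^{j-a_j}$. For each of them, enumerate the sequences $s_0,\dots,s_J$ in which $s_j$ is a multiple of $\ell_j$ and
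$$0<s_0\le2,\qquad s_{j-1}<s_j\le s_{j-1}+6\ell_{j-1}.$$
For each such sequence, put the set $B=\{i:q_i(s_j)>2^{-j}\text{ for some }j\}$ into $\mathcal B$.

There are $O(4^J)$ sequences $(a_j)$. Each allows $2^{a_0+1}$ choices of $s_0$, and $3\cdot2^{a_j-a_{j-1}}$ choices of $s_j$ given $s_{j-1}$. The product telescopes to at most $2\cdot6^J$. So $|\mathcal B|=O(24^J)=O(k^5)$.

Now let $N$ be valid for $S$, and put $t_j=N^{-1}(2^j)$. The average slopes $2^j/(t_{j+1}-t_j)$ lie in $[1,k]$ and are nondecreasing. Let $a_j$ be the binary logarithm of the $j$-th slope, rounded up. Then $\ell_j\le t_{j+1}-t_j<2\ell_j$, so $[t_j,t_{j+1})$ contains a multiple $s_j$ of $\ell_j$. This sequence is enumerated, because $t_1\le2$ and
$$s_j-s_{j-1}<2\ell_{j-1}+2\ell_j\le6\ell_{j-1}.$$

Let $B$ be the corresponding set. If $i\in B$, then $q_i(s_j)N(s_j)>1$ for some $j$, so $i\in S$. Suppose $i\notin B$. For $t\le t_1$ we have $4/N(t)>1$. For $t\in[t_{j+1},t_{j+2}]$ with $0\le j<J$ we have $q_i(t)\le2^{-j}\le4/N(t)$. For $t\ge t_{J+1}$ we have $q_i(t)\le2^{-J}\le1/k$. So $i$ is not $N$-heavy. ∎

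The next lemma is the core of the analysis. For $1\le\Lambda\le k$, let
$$r(\Lambda)=\bigl\lceil C_1\sqrt\Lambda\,\ln^3(2k/\Lambda)\bigr\rceil,$$
where $C_1$ is a sufficiently large absolute constant.

**Lemma 4.3 (Augmentation).** *Let $\theta\ge0$, $1\le\Lambda\le k$ and $r=r(\Lambda)$. Suppose that $m\le\Lambda$ or $\lambda_{S^*}(\theta)+r\le\Lambda$. Then there are $S^+\supseteq S^*$ and $B\in\mathcal B$ such that $B\subseteq S^+$, $|S^+|\le k+r$, and*
$$P_B^\theta(S^+)\ge\mathrm{SW}^\theta(S^*)-\frac rk\,\mathrm{OPT}.$$

The proof is in Appendix B.1.

### 4.2 Algorithm for $m$ Positions

> **Algorithm 1.** Let $r=r(m)$. For each $B\in\mathcal B$ with $|B|\le k+r$:
> 1. Maximize $P_B^0(x)$ over $x\in[0,1]^n$ with $x=1$ on $B$ and $|x|_1\le k+r$.
> 2. Apply pipage rounding to $x$, and trim the result to at most $k$ bidders.
>
> Return the best set found.

**Theorem 4.4.** *Algorithm 1 runs in polynomial time and has error $O(\sqrt m\log^3(2k/m)/k)$ for auctions with at most $m\le k$ positions.*

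*Proof.* Apply Lemma 4.3 with $\theta=0$ and $\Lambda=m$. For the resulting $B$, the set $S^+$ is feasible in step 1. By Claim 3.2, the computed $x$ satisfies
$$\mathrm{SW}(x)\ge P_B^0(x)\ge\Bigl(1-\frac{r+1}k\Bigr)\mathrm{OPT}.$$
Step 2 keeps at least a $k/(k+r)$ fraction of this welfare. The error is at most $(2r+1)/k$. ∎

This error is $O(k^{-1/2})$ for every $m\le k$. We next go below $k^{-1/2}$.

### 4.3 Algorithm for Position Auctions

Let $R$ be the largest integer with $(R+1)^{R+1}\le k^{1/4}$, so that $R=\Theta(\log k/\log\log k)$. Put
$$z=\lceil kR^{-1/3}\rceil,\qquad r=r(3z)=O\bigl(\sqrt k\,R^{-1/6}\log^3R\bigr),\qquad\rho=\bigl\lceil\sqrt{k/R}\,\bigr\rceil .$$
If $k$ is below a suitable absolute constant, we use exhaustive search. So we may assume that $\max(4,r)\le z\le k/3$ and $k^{1/8}\le\rho$.

Let $L=f(z)/z$. Define $\bar f(y)=Ly$ for real $y\le z$ and $\bar f(y)=f(y)$ for $y\ge z$. This function is concave, nondecreasing and $L$-Lipschitz, and $\bar f\le f$ on $[0,\infty)$. The *normal objective term* is
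$$\Gamma(\lambda,V)=\mathbf E\bar f(\lambda+\sqrt V\xi).$$
It is concave and nondecreasing in $\lambda$, and nonincreasing in $V$. Together with the Lipschitz bound, this gives
$$\Gamma(\lambda',V')\ge\Gamma(\lambda,V)-L\Bigl((\lambda-\lambda')_++\sqrt{(V'-V)_+}\Bigr).\tag{2}$$

Given $\theta>0$, let $\tau_j=j\theta/R$ for $0\le j\le R$. A *variance profile* is a function $\hat V:[0,\theta)\to\{0,k/R,2k/R,\dots,k\}$ that is constant on each interval $[\tau_j,\tau_{j+1})$. There are at most $k^{1/4}$ profiles.

> **Algorithm 2.** Run the loop of Algorithm 1 with the present value of $r$. Then, for every positive support point $\theta$, every $B\in\mathcal B$ and every variance profile $\hat V$:
> 1. If it is feasible, solve the concave program
> $$\begin{array}{ll}\text{Maximize}&\displaystyle\Psi(x)=\int_0^\theta\Gamma\bigl(\lambda_x(\tau),\hat V(\tau)\bigr)\,d\tau+P_B^\theta(x)\\[2mm]\text{Subject to}&x\in[0,1]^n,\quad x=1\text{ on }B,\quad|x|_1\le k+r,\\&V_x(\tau_j)\le\hat V(\tau_j)\quad(0\le j<R).\end{array}\tag{3}$$
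> 2. Round $x$ by Lemma 4.6, and trim the result to at most $k$ bidders.
>
> Return the best set found.

**Theorem 4.5.** *Algorithm 2 is deterministic, runs in polynomial time, and has error $O(k^{-1/2}\log^{-1/7}k)$ for every position auction.*

The proof is in Appendix B.3.

### 4.4 Rounding

Independent rounding could perturb $\lambda_x(\tau)$ by order $\sqrt k$, which is too much here. We instead exchange mass only between bidders with similar distributions.

**Lemma 4.6.** *Given a feasible solution $x$ of (3), we can find in deterministic polynomial time a set $S$ with $|S|\le k+r+k^{1/4}$ and $\mathrm{SW}(S)\ge\Psi(x)-O(\theta L\rho)$.*

The proof is in Appendix B.2.

## 5 Hardness of Approximation

**Theorem 5.1.** *Let $m=m(k)$ be any function, computable in time polynomial in $k$, with $1\le m(k)\le k$. Consider BSP for auctions with at most $m(k)$ positions.*

*(a) For every fixed $\eta>0$, it is NP-hard to achieve error $\sqrt m/k^{1+\eta}$.*

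*(b) Under ETH, no polynomial-time algorithm has error $\sqrt m/(k\log_2^{72}k)$ for all large $k$.*

We reduce from Clique: does a given graph on $\nu$ vertices contain a clique of size $\kappa$? This problem is NP-hard, and under ETH it has no $2^{o(\nu)}$-time algorithm [12]. We may assume that $\nu$ is large, that $2\le\kappa\le\nu$, and that the graph is neither empty nor complete.

A *gadget* is a BSP instance with capacity $k_0$, weight $w_1=1$ and values in $[0,\nu^2]$, together with rational *bonuses* $b_i\in[-2\nu^2,2\nu^2]$. The *score* of a set $S$ is $\mathrm{SW}(S)+\sum_{i\in S}b_i$. The gadget has *gap* $\Delta$ if we can compute a number $X$ with the following property. The best score among sets of size exactly $k_0$ is at least $X+\Delta$ if the clique exists, and at most $X$ otherwise.

**Lemma 5.2.** *In time polynomial in $\nu$, we can build a single-item gadget with $k_0=\kappa$ and gap $\nu^{-6}/2$.*

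**Lemma 5.3.** *If $m\ge\nu^{50}$, then in time polynomial in $m$ we can build a gadget with $k_0\le m$, at most $m$ positions, and gap $\sqrt m\,\nu^{-21}$.*

Both lemmas and the theorem are proved in Appendix C.

## 6 Concluding Remarks

Under ETH, the best polynomial-time error for BSP with at most $m$ positions is $\sqrt m/k$ up to logarithmic factors. We have not determined the exact powers of the logarithm.

The gadget of Lemma 5.3 uses many distinct weights. It therefore leaves open the best error for $\ell$-unit auctions with large $\ell$. It would also be useful to reach our error bounds with an algorithm as fast as that of [10].

## A Poisson Approximation of the Bernoulli Objective

*Proof of Lemma 4.1.* Let $\phi(j)=\mathbf Ef(W+j)$ and $\gamma(j)=\phi(j+1)-\phi(j)$. Then $\gamma$ is nonnegative and nonincreasing, and it vanishes for $j\ge m$. Also $h=\mathbf E\phi(Y)$ and $\alpha=\mathbf E\gamma(Y)$.

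**Thinning.** Let $\psi(u)=\mathbf E\phi(\mathrm{Bin}(u,\delta))$. Its increments
$$\psi(u+1)-\psi(u)=\delta\,\mathbf E\gamma(\mathrm{Bin}(u,\delta))$$
are nonincreasing, so its linear interpolation is concave.

We can realize $Z$ as $\mathrm{Bin}(U,\delta)$, where $U$ is a sum of independent Bernoulli variables with $\mathbf EU=\lambda/\delta$. Similarly, we can realize $Y$ as $\mathrm{Bin}(U',\delta)$ with $U'\sim\mathrm{Pois}(\lambda/\delta)$. Then $U'-Y$ is independent of $Y$ and has mean $\lambda/\delta-\lambda$. By Jensen's inequality and concavity, for every value of $U'$,
$$\mathbf E\phi(Z)\le\psi(\lambda/\delta)\le\psi(U')+\bigl(\psi(U'+1)-\psi(U')\bigr)(\lambda/\delta-U').$$
Taking expectations gives
$$\mathbf E\phi(Z)-h\le\delta\,\mathbf E[\gamma(Y)(\lambda/\delta-U')]=\delta\,\mathbf E[\gamma(Y)(\lambda-Y)].\tag{4}$$

**Moment bounds.** Let $\chi$ be nonnegative and nonincreasing on the integers $j\ge-1$. Concavity gives $j\gamma(j-1)\le\phi(j)$ for $j\ge1$. Hence
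$$\lambda\,\mathbf E[\gamma(Y)\chi(Y)]=\mathbf E[Y\gamma(Y-1)\chi(Y-1)]\le\mathbf E[\phi(Y)\chi(Y-1)]\le h\,\mathbf E\chi(Y-1).\tag{5}$$
The equality is the size-bias identity for Poisson variables. The last step holds because $\phi$ is nondecreasing and $\chi$ is nonincreasing. Taking $\chi=1$ gives $\lambda\alpha\le h$, so (4) is at most $\delta h$. This is the first bound.

By Hölder's inequality, (4) is also at most $\delta\alpha^{1-1/p}T^{1/p}$, where $T=\mathbf E[\gamma(Y)(\lambda-Y)_+^p]$. It remains to show that $T\le(C_0p)^p\Lambda^{p/2-1}h$.

If $\lambda\le1$, then $T\le\lambda\alpha\le h$. Otherwise, (5) with $\chi(j)=(\lambda-j)_+^p\,\mathbb I[j<m]$ gives
$$T\le\frac h\lambda\,\mathbf E\bigl[(\lambda+1-Y)_+^p\,\mathbb I[Y\le m]\bigr].$$
We use the Poisson tail bound $\Pr[Y\le\lambda-t]\le\exp(-t^2/(2\lambda))$ in two cases.

- If $\lambda\le2m$, then $\lambda\le2\Lambda$. The tail bound shows that the expectation is at most $(C\sqrt{p\lambda})^p$ for an absolute constant $C$. So $T\le(C\sqrt{2p})^p\Lambda^{p/2-1}h$.
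- If $\lambda>2m$, the expectation is at most $(2\lambda)^p\exp(-\lambda/8)\le(16p)^p$. So $T\le(16p)^ph$.

In both cases the required bound follows, since $p\ge2$ and $\Lambda\ge1$. ∎

## B Missing Proofs

### B.1 Proof of Lemma 4.3

For a set $S$, let $N_S$ be the pointwise supremum of all curves valid for $S$. The curve $N(t)=t$ is always valid, by Markov's inequality. Convexity, the slope bounds and validity all pass to the supremum, so $N_S$ is itself a curve valid for $S$.

Let $H_S\subseteq S$ be the set of $N_S$-heavy bidders, and put $\Phi(S)=P_{H_S}^\theta(S)$. If $S\subseteq S'$, then $N_S\le N_{S'}$ and hence $H_S\subseteq H_{S'}$. By Claim 4.2, some $B\in\mathcal B$ satisfies $H_S\subseteq B\subseteq S$, and then $P_B^\theta(S)\ge\Phi(S)$ by Claim 3.2. It therefore suffices to find $S\supseteq S^*$ with $|S|\le k+r$ whose *deficit*
$$G(S)=k\cdot\frac{\mathrm{SW}^\theta(S^*)-\Phi(S)}{\mathrm{OPT}}$$
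is at most $r$. Put
$$p=2+\ln(k/\Lambda),\qquad p'=\frac p{p-1},\qquad a=12C_0p^2\sqrt\Lambda .$$
Since $p\le3\ln(2k/\Lambda)$, we can choose $C_1$ so that $r\ge4ap$.

**Bounding the deficit.** Consider $S\supseteq S^*$ with $|S|\le k+r$ and $G(S)>0$. Then $\Phi(S)\le\mathrm{OPT}$.

For $t\ge\theta$, let $\alpha(t)$ and $h(t)$ be the expectations of $g$ and $f$ at the count $Z_{H_S}(t)+Y(t)$ that appears in $\Phi(S)$. Put $\alpha(t)=0$ for $t<\theta$. The count decreases stochastically in $t$, so $\alpha$ is nondecreasing with values in $[0,1]$. Define
$$A(t)=\int_0^t\alpha,\qquad M=\max\Bigl\{\frac1k,\ \max_{i\notin S}\int_0^\infty q_i\alpha\Bigr\},\qquad\beta=\frac{kM}{\mathrm{OPT}}.$$
For $i\notin S$ we have $q_i(t)A(t)\le\int_0^tq_i\alpha\le M$. So $\max\{t,A(t)/M\}$ is a curve valid for $S$, and $N_S\ge A/M$. Every $i\in S\setminus H_S$ therefore satisfies
$$q_i(t)\le\max\{\delta(t),1/k\},\qquad\text{where }\delta(t)=\min\{1,4M/A(t)\}.$$
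The substitution $y=A(t)$ gives
$$\int_0^\infty\delta^{p'}\alpha\le\int_0^\infty\min\{1,4M/y\}^{p'}\,dy=4Mp .$$

Apply Lemma 4.1 at each $t\ge\theta$, with $W=Z_{H_S}(t)$ and probability bound $\max\{\delta(t),1/k\}$. Its condition on $\Lambda$ holds because the Poisson rate is at most $\lambda_{S^*}(\theta)+r$. We use its first bound when $\delta(t)<1/k$ and its second otherwise. Integrating, and using Hölder's inequality with $\int_\theta^\infty h=\Phi(S)\le\mathrm{OPT}$, we get
$$\mathrm{SW}^\theta(S)-\Phi(S)\le\frac{\mathrm{OPT}}k+C_0p\,\Lambda^{1/2-1/p}(4Mp)^{1/p'}\,\mathrm{OPT}^{1/p}.$$
Since $\mathrm{SW}^\theta(S)\ge\mathrm{SW}^\theta(S^*)$ and $(k/\Lambda)^{1/p}\le3$, this yields
$$G(S)\le1+a\beta^{1/p'}.\tag{6}$$

**Reducing the deficit.** Let $u=G(S)/(2a)$ and suppose $u>1$. By (6), $\beta\ge u^{p'}>1$. Thus $M>1/k$, and $M=\int q_i\alpha$ for some $i\notin S$. Adding this bidder gives
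$$\Phi(S\cup\{i\})\ge P_{H_S}^\theta(S\cup\{i\})\ge\Phi(S)+\int_\theta^\infty\bigl(1-\exp(-q_i)\bigr)\alpha\ge\Phi(S)+\frac M2 .$$
So $G$ drops by at least $\beta/2$, and $u$ drops by at least $u^{p'}/(4a)$.

Start from $S=S^*$ and repeat this step while $u>1$. A step from $u$ to $u'>1$ satisfies
$$\int_{u'}^uy^{-p'}\,dy\ge(u-u')\,u^{-p'}\ge\frac1{4a}.$$
Since $\int_1^\infty y^{-p'}dy=p-1$, there are at most $4a(p-1)+1\le r$ steps in all. In particular, the condition $|S|\le k+r$ holds throughout. At the end, $G(S)\le2a\le r$. ∎

### B.2 Proof of Lemma 4.6

Write $\langle\cdot\rangle$ for the average over $\tau\in[0,\theta)$. For $\tau\in[\tau_j,\tau_{j+1})$, write $\tau^-=\tau_j$. The map $q\mapsto q(1-q)$ is 1-Lipschitz on $[0,1]$, and each $q_i$ is nonincreasing. So every $y\in[0,1]^n$ with $|y|_1\le2k$ satisfies
$$\bigl\langle|V_y(\tau)-V_y(\tau^-)|\bigr\rangle\le\frac1R\sum_{j<R}\bigl(\lambda_y(\tau_j)-\lambda_y(\tau_{j+1})\bigr)\le\frac{2k}R\le2\rho^2.\tag{7}$$

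Group the bidders into classes by the vector $(\lfloor Rq_i(\tau_j)\rfloor)_{j=0}^R$. There are at most $(R+1)^{R+1}\le k^{1/4}$ classes. If $i$ and $i'$ are in the same class, then on $[\tau_j,\tau_{j+1})$,
$$|q_i-q_{i'}|\le q_i(\tau_j)-q_i(\tau_{j+1})+1/R.$$
Hence $\langle(q_i-q_{i'})^2\rangle\le\langle|q_i-q_{i'}|\rangle\le2/R$. Define
$$Q(y)=\bigl\langle(\lambda_y-\lambda_x)^2\bigr\rangle+\bigl\langle(V_y-V_x)^2\bigr\rangle+\frac2R\sum_iy_i(1-y_i).$$
Along $\mathbf e_i-\mathbf e_{i'}$, with $i$ and $i'$ in one class, the quadratic coefficient of $Q$ is at most $2/R+2/R-4/R=0$. Therefore
$$\mathrm{SW}^\theta(y)-\frac{\theta L}\rho\,Q(y)$$
is convex along all such directions.

Starting from $x$, perform pipage steps within classes without decreasing this potential. We reach a point $y$ with $|y|_1=|x|_1$ and at most one fractional coordinate per class. Let $S$ be the support of $y$. Then $|S|\le k+r+k^{1/4}$. Since $Q(x)\le4\rho^2$, monotonicity and Claim 3.2 give
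$$\mathrm{SW}^\theta(S)\ge\mathrm{SW}^\theta(y)\ge P_B^\theta(x)-4\theta L\rho+\frac{\theta L}\rho\,Q(y).\tag{8}$$

Now let $\tau<\theta$. We have $\lambda_S\ge\lambda_y$, and the constraints of (3) give
$$V_S-\hat V\le k^{1/4}+|V_y-V_x|+|V_x(\tau)-V_x(\tau^-)|.$$
By $f\ge\bar f$, (1) and (2),
$$\mathbf Ef(Z_S)\ge\Gamma(\lambda_x,\hat V)-L\Bigl(1+|\lambda_y-\lambda_x|+k^{1/8}+\sqrt{|V_y-V_x|}+\sqrt{|V_x(\tau)-V_x(\tau^-)|}\Bigr).$$
For every real $b$ we have $|b|\le\rho+b^2/\rho$ and $\sqrt{|b|}\le1+|b|$. Together with (7) and Jensen's inequality, these bound the average of the bracket by $O(\rho)+Q(y)/\rho$. Integrate over $[0,\theta)$ and add (8). The terms in $Q(y)$ cancel, leaving $\mathrm{SW}(S)\ge\Psi(x)-O(\theta L\rho)$. ∎

### B.3 Proof of Theorem 4.5

The algorithm solves polynomially many concave programs, so it runs in polynomial time.

Let $\theta$ be the least $\tau\ge0$ with $\lambda_{S^*}(\tau)\le2z$. It is either $0$ or a support point. Since $r\le z$, Lemma 4.3 applies with $\Lambda=3z$ and gives sets $S^+$ and $B$. If $\theta=0$, the proof of Theorem 4.4 shows that the first loop has error at most $(2r+1)/k$, which suffices. So assume $\theta>0$.

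For $\tau<\theta$ we have $\lambda_{S^*}(\tau)>2z$. Chebyshev's inequality gives
$$\Pr[Z_{S^*}(\tau)<z]\le\frac4{\lambda_{S^*}(\tau)}\le\frac2z\le\frac12 .$$
This has two consequences. First, $\mathrm{OPT}\ge\theta f(z)/2$, that is,
$$\theta L\le2\,\mathrm{OPT}/z.\tag{9}$$
Second, since $f-\bar f$ is at most $f(z)$ on $[0,z)$ and vanishes beyond, (1) gives
$$\mathbf Ef(Z_{S^*})\le\mathbf E\bar f(Z_{S^*})+2L\le\mathbf E\bar f(Z_{S^+})+2L\le\Gamma(\lambda_{S^+},V_{S^+})+3L .$$

Let $\hat V(\tau_j)$ be $V_{S^+}(\tau_j)$ rounded up to a multiple of $k/R$. Then $S^+$ is feasible for (3), and (7) gives $\langle|\hat V-V_{S^+}|\rangle\le3\rho^2$. By (2) and Jensen's inequality,
$$\int_0^\theta\Gamma(\lambda_{S^+},\hat V)\,d\tau\ge\int_0^\theta\mathbf Ef(Z_{S^*})\,d\tau-\theta L(3+2\rho).$$
Adding the bound of Lemma 4.3, we get
$$\Psi(S^+)\ge(1-r/k)\,\mathrm{OPT}-O(\theta L\rho).$$

Solving (3) loses at most $\mathrm{OPT}/k$. Rounding loses $O(\theta L\rho)$, and trimming loses at most a fraction $(r+k^{1/4})/k$. By (9), the total error is
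$$O\Bigl(\frac{r+k^{1/4}}k+\frac\rho z\Bigr)=O\bigl(k^{-1/2}R^{-1/6}\log^3R\bigr)=O\bigl(k^{-1/2}\log^{-1/7}k\bigr).\qquad∎$$

### B.4 Proof of Corollary 1.2

Assume that $1/\varepsilon\ge2$ is an integer. If $k\ge\varepsilon^{-2}$, Theorem 4.5 gives error $O(\varepsilon)$.

Otherwise, let $\theta=k/\varepsilon$ and $b_i=\int_\theta^\infty q_i\le1$. For $\tau\ge\theta$ and $|S|\le k$, Markov's inequality gives $\lambda_S(\tau)\le\varepsilon$. Hence $(1-\varepsilon)\lambda_S\le\mathbf Ef(Z_S)\le\lambda_S$, and $\mathrm{SW}^\theta(S)$ equals $\sum_{i\in S}b_i$ up to a factor $1-\varepsilon$.

Define the *type* of bidder $i$ by two pieces of data:

- $b_i$, rounded down to a multiple of $\varepsilon/k$;
- the values of $q_i$ at the multiples of $\varepsilon/k$ in $[0,\theta]$, rounded down to multiples of $\varepsilon^2/k^2$.

By monotonicity of $q_i$, there are $2^{O(k^2/\varepsilon^2)}$ types. Two bidders of one type satisfy $\int_0^\theta|q_i-q_{i'}|\le2\varepsilon/k$. Since $f$ is 1-Lipschitz, replacing the bidders of $S^*$ by distinct bidders of the same types loses $O(\varepsilon)\,\mathrm{OPT}$.

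We therefore keep at most $k$ bidders of each type and search all $2^{O(k^3/\varepsilon^2)}=2^{O(\varepsilon^{-8})}$ sets of $k$ of them. The inequality $st\le s^2+t^2$ puts the running time in additive form. Rescaling $\varepsilon$ completes the proof. ∎

## C Proofs of the Hardness Results

### C.1 Proof of Lemma 5.2

Number the *non-edges* of the graph $e=1,\dots,d$, where $d\le\nu^2/2$. Let $\epsilon=\nu^{-3}$ and $c_e=(1-\epsilon)^{d-e}$. Each vertex $i$ is a bidder with values in $\{0,\dots,d\}$ and
$$\Pr[v_i\le\tau]=c_e(1-\epsilon)^{\mathbb I[i\in e]}\quad\text{for }\tau\in[e-1,e).$$
This is nondecreasing in $\tau$, because $c_e(1-\epsilon)=c_{e-1}$. For $|S|=\kappa$,
$$\mathrm{SW}(S)=\sum_e\bigl(1-c_e^\kappa(1-\epsilon)^{|S\cap e|}\bigr)=\sum_e(1-c_e^\kappa)+\epsilon\sum_{i\in S}\sum_{e\ni i}c_e^\kappa-\epsilon^2\sum_{e\subseteq S}c_e^\kappa .$$
The bonuses $b_i=-\epsilon\sum_{e\ni i}c_e^\kappa$ cancel the middle term. The last term vanishes if $S$ is a clique. Otherwise it lowers the score by at least $\epsilon^2/2$, since $c_e^\kappa\ge1-\epsilon d\kappa\ge1/2$. ∎

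### C.2 Proof of Lemma 5.3

**Construction.** Number the *edges* $e=1,\dots,d$, and let $\epsilon=\nu^{-4}$. Let $T$ be the largest multiple of $\nu^4$ such that $k_0:=2\kappa T\le m$. Then $k_0\ge m/2$. Put
$$p_e=\tfrac12-4e\epsilon,\qquad\ell_e=k_0p_e,\qquad f(t)=\frac1d\sum_e\min(t,\ell_e).$$
The $\ell_e$ are positive integers. So $f$ describes a position auction with $w_1=1$ and at most $m$ positions.

For each vertex $v$ and each sign $s=\pm1$, create $T$ bidders with values in $\{0,\dots,d\}$ and
$$q(\tau)=p_e+s\epsilon\,\mathbb I[v\in e]\quad\text{for }\tau\in[e-1,e).$$
This function is nonincreasing, since consecutive $p_e$ differ by $4\epsilon$.

Let $|S|=k_0$, and let $y_v$ be the fraction of the $2T$ bidders of $v$ that lie in $S$. Then $y\in[0,1]^\nu$ and $\sum_vy_v=\kappa$. For an edge $e=uv$, put $y_e=y_u+y_v$. Let $Z_e$ be the count $Z_S(\tau)$ on $[e-1,e)$, and let $I_e=\mathbf EZ_e-\ell_e$. Then $|I_e|\le\epsilon k_0$, and
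$$\operatorname{Var}Z_e=U_e(y_e)+(1-2p_e)I_e,\qquad\text{where }U_e(t)=k_0p_e(1-p_e)-2T\epsilon^2t .$$
On $[0,2]$ we have $U_e(t)=\frac{k_0}4(1-O(\nu^{-4}))$. Call $S$ *balanced* if $I_e=0$ for all $e$.

**Expanding the welfare.** For $|t-\ell_e|\le4\epsilon k_0$ we have
$$f(t)=a_e(t)-\frac{|t-\ell_e|}{2d},$$
where $a_e$ is affine with slope in $[0,1]$. On all of $[0,k_0]$, both sides are $O(k_0)$. By Hoeffding's inequality, $Z_e$ leaves the first range with probability at most $2\exp(-18\epsilon^2k_0)\le1/(dk_0)$. Hence
$$\mathrm{SW}(S)=\sum_ea_e(\mathbf EZ_e)-\frac1{2d}\sum_e\mathbf E|Z_e-\ell_e|+O(1).$$

Next we claim that
$$\mathbf E|Z_e-\ell_e|\ge\sqrt{2U_e(y_e)/\pi}-O(1),$$
with equality up to $O(1)$ when $I_e=0$. If $|I_e|\ge\sqrt{k_0}$, this follows from Jensen's inequality. Otherwise $\sqrt{\operatorname{Var}Z_e}=\sqrt{U_e(y_e)}+O(1)$. The claim then follows from (1) and the bound $\mathbf E|I_e+\sigma\xi|\ge\sigma\sqrt{2/\pi}$, which is tight for $I_e=0$.

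With $\varphi_e(t)=-\frac1{2d}\sqrt{2U_e(t)/\pi}$, we conclude that
$$\mathrm{SW}(S)\le\sum_ea_e(\mathbf EZ_e)+\sum_e\varphi_e(y_e)+O(1),\tag{10}$$
with equality up to $O(1)$ for balanced $S$.

**Isolating the convex part.** Differentiating twice shows that $\varphi_e''=c\,(1+O(\nu^{-4}))$ on $[0,2]$, where
$$c=\frac1{2d}\sqrt{\frac2\pi}\;T^2\epsilon^4\Bigl(\frac{k_0}4\Bigr)^{-3/2}=\Theta\Bigl(\frac{\sqrt{k_0}\,\epsilon^4}{d\kappa^2}\Bigr)=\Omega\bigl(\sqrt m\,\nu^{-20}\bigr).$$
Let $\tilde\varphi_e$ be $\varphi_e$ minus the affine function that agrees with it at $0$ and $1$. Then $\tilde\varphi_e$ is convex, vanishes at $0$ and $1$, and has $\tilde\varphi_e(2)=c\,(1+O(\nu^{-4}))$.

The expression $\sum_ea_e(\mathbf EZ_e)+\sum_e(\varphi_e-\tilde\varphi_e)(y_e)$ has the form $X_0+\sum_{i\in S}\beta_i$, with explicit coefficients $|\beta_i|\le2d$. Choose rational bonuses $b_i$ within $1/k_0$ of $-\beta_i$. By (10), the score of $S$ is at most
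$$X_0+\sum_e\tilde\varphi_e(y_e)+O(1),$$
with equality up to $O(1)$ for balanced $S$.

If the clique exists, take all bidders of its $\kappa$ vertices. This set is balanced and has score at least
$$X_0+\binom\kappa2c\,(1-O(\nu^{-4}))-O(1).$$

Suppose it does not exist. The convex function $\sum_e\tilde\varphi_e(y_e)$ attains its maximum over $\{y\in[0,1]^\nu:\sum_vy_v=\kappa\}$ at a $0/1$ vector. Such a vector spans at most $\binom\kappa2-1$ edges. So every score is at most
$$X_0+\Bigl(\binom\kappa2-1\Bigr)c\,(1+O(\nu^{-4}))+O(1).$$

The two bounds differ by $c\,(1-O(\nu^{-2}))-O(1)\ge c/2$, because $c=\Omega(\nu^5)$. We can compute $X_0$ and $c$ to any inverse-polynomial accuracy. So the gadget has gap $c/4\ge\sqrt m\,\nu^{-21}$. ∎

### C.3 Proof of Theorem 5.1

Let $k\ge\nu^{50}$ and $m=m(k)$. Use Lemma 5.3 if $m\ge\nu^{50}$, and Lemma 5.2 otherwise. In both cases we get a gadget with $k_0\le k$, at most $m$ positions, and gap at least $\Delta=\sqrt m\,\nu^{-32}$.

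**Padding.** Add $2\nu^2$ to every bonus, so that the bonuses lie in $[0,4\nu^2]$. Add $k-k_0$ dummy bidders with value $0$ and bonus $6\nu^2$. A gadget bidder contributes at most $5\nu^2$ to any score, so a best set of size $k$ contains every dummy. The best score therefore shifts by a known constant, and it is at most $6k\nu^2$.

**Removing the bonuses.** Replace $v_i$ by $v_i+k^4b_i\zeta_i$, where the $\zeta_i\sim\mathrm{Ber}(k^{-4})$ are independent. Consider a set of at most $k$ bidders. Its new welfare is at most its score, since raising one value by $t$ raises the realized welfare by at most $t$.

For a lower bound, keep only the events that at most one $\zeta_i$ in the set equals $1$. If none does, the welfare is unchanged. If only $\zeta_i$ does, the welfare is at least $k^4b_i$. So the new welfare is at least $(1-k^{-4})^k\ge1-k^{-3}$ times the score. It thus equals the score up to an additive $6\nu^2k^{-2}\le\Delta/4$.

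**Conclusion.** We have built a BSP instance of size polynomial in $k$. On it, an algorithm with error $\sqrt m/(k\nu^{36})$ loses at most $6\sqrt m\,\nu^{-34}\le\Delta/4$. Evaluating the welfare of its output then decides whether the clique exists.

For (a), assume $\eta\le1$ and take $k=\nu^{\lceil50/\eta\rceil}$. Then $k^\eta\ge\nu^{36}$, and the reduction runs in time polynomial in $\nu$.

For (b), take $k=2^{\lceil\sqrt\nu\rceil}$. Then $\log_2^{72}k\ge\nu^{36}$, so a polynomial-time algorithm with the stated error would solve Clique in time $2^{O(\sqrt\nu)}$. This contradicts ETH. ∎
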